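\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\Rpd}{Rpd}
\DeclareMathOperator{\Rfd}{Rfd}
\DeclareMathOperator{\Gpd}{Gpd}
\DeclareMathOperator{\fmod}{\mathsf{mod}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\limone}{\varprojlim\nolimits^1}
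\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\RP}{\mathcal{RP}}
\newcommand{\RF}{\mathcal{RF}}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\GF}{\mathcal{GF}}
\newcommand{\LI}{\mathcal{LI}_{<\infty}}
\newcommand{\LFl}{\mathcal{LF}_{<\infty}}
\newcommand{\GL}{(\mathsf{GL})}
\newcommand{\FD}{(\mathsf{FD})}

\begin{document}

\title[Finite deconstructibility and the Auslander condition]{Finite deconstructibility of homological dimensions and the Auslander condition}
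\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13C60, 13D05, 13D07, 16E10, 16E65}

\begin{abstract}
Over a commutative noetherian ring $R$, we show that the modules of restricted projective dimension at most $n$ are finitely deconstructible if and only if $R/\p$ has finite Krull dimension for every prime $\p$ with $\depth R_\p\geq n$. In particular, they are so for every $n$ over every ring of finite Krull dimension. The positive part rests on a theorem about the dimension defined by a resolving subcategory over a right noetherian ring. That theorem also gives finite deconstructibility and the Govorov--Lazard property for the classical and the Gorenstein dimensions over noncommutative Auslander--Gorenstein rings. For the Gorenstein projective dimension over a commutative noetherian ring, we reduce finite deconstructibility to Serre's condition $(S_n)$ together with the case $n=0$. These results answer questions of Dey, Hrbek and Le Gros.
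\end{abstract}

\maketitle

\section*{Introduction}

A homological dimension is much easier to use when the large modules of dimension at most $n$ can be assembled from the finitely generated ones. For dimensions of flat type one asks for the \textit{Govorov--Lazard property} $\GL$: each module of the class is a direct limit of finitely generated members. For dimensions of projective type one asks for \textit{finite deconstructibility} $\FD$: each module of the class is a direct summand of a module filtered by finitely generated members. The second property says that a cotorsion pair is generated by finitely generated modules, and it is the more delicate one.

Bazzoni and Herbera \cite{BH09} investigated $\FD$ for projective dimension at most one. For commutative noetherian rings, Hrbek and Le Gros \cite{HLG24} proved that the class $\Pcal_n$ of modules of projective dimension at most $n$ satisfies $\FD$ exactly when the ring satisfies $(S_n)$. Dey, Hrbek and Le Gros \cite{DHL25} then treated the Gorenstein dimensions and the restricted dimensions of Christensen, Foxby and Frankild \cite{CFF02}. Let $\RP_n$ and $\RF_n$ be the classes of modules of restricted projective and restricted flat dimension at most $n$. Over rings of finite Krull dimension, they obtained $\FD$ for $\RP_0$, and for $\RP_n$ when the ring is Cohen--Macaulay with a dualizing module. They obtained $\GL$ for $\RF_n$ in these cases and over almost Cohen--Macaulay rings of finite Krull dimension. They asked whether the two properties hold over all commutative noetherian rings \cite[Question 4.5]{DHL25}.

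Our first theorem is a complete answer. The singularities of the ring play no role. There is nevertheless an obstruction to $\FD$, and it is global.

\begin{thmx}[Theorems \ref{restricted} and \ref{criterion}]\label{ThmA}
Let $R$ be a commutative noetherian ring and $n\geq0$.
\begin{enumerate}
\item The class $\RP_n$ satisfies $\FD$ if and only if $\dim R/\p<\infty$ for every prime $\p$ with $\depth R_\p\geq n$. In particular, it does so whenever $\dim R<\infty$.
\item A module $M$ is a direct summand of a module filtered by finitely generated members of $\RP_n$ if and only if $\Ext^i_R(M,N)=0$ for all $i>n$ and all $N$ locally of finite injective dimension.
\item The class $\RF_n$ satisfies $\GL$.
\end{enumerate}
\end{thmx}

By (1), the class $\RP_0$ fails $\FD$ over \emph{every} ring of infinite Krull dimension, even a regular one. This corrects a statement in \cite{DHL25}, see Remark \ref{correction}.

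The arguments of \cite{DHL25} for $n>0$ rely on regular sequences, on Cohen--Macaulay approximations and on a classification of Tor-pairs. We work with injective envelopes instead, and the method needs no commutativity. A resolving subcategory $\X$ of $\fmod R$ determines a projective and a flat dimension on all modules. We write $\Acal_n(\X)$ and $\Lcal_n(\X)$ for the classes on which these are at most $n$, see \S\ref{ss:relative}. Let $E^i(Y)$ be the $i$-th term of the minimal injective resolution of $Y$.

\begin{thmx}[Theorem \ref{main}, Corollaries \ref{auslander} and \ref{dominant}]\label{ThmB}
Let $R$ be a right noetherian ring and $\X$ a resolving subcategory of $\fmod R$. If $E^i(Y)\in\Lcal_i(\X)$ for all $Y\in\X$ and all $i<n$, then $\Acal_n(\X)$ satisfies $\FD$ and $\Lcal_n(\X)$ satisfies $\GL$. For every $n\geq0$, this applies to:
\begin{enumerate}
\item the projective and flat dimensions over any right noetherian ring with $\fd E^i(R)\leq i$ for all $i$, such as a Weyl algebra or the enveloping algebra of a finite-dimensional Lie algebra;
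\item the Gorenstein projective and Gorenstein flat dimensions over any Auslander--Gorenstein ring;
\item any dominant resolving subcategory over any commutative noetherian ring.
\end{enumerate}
\end{thmx}

Over a commutative ring which is not Gorenstein, the class $\GP_n$ of modules of Gorenstein projective dimension at most $n$ can fail $\FD$ already for $n=0$ \cite[Corollary 1.5]{DHL25}. Our last theorem identifies the only further obstruction for larger $n$. Its second assertion answers \cite[Question 1.6]{DHL25}.

\begin{thmx}[Theorem \ref{gorenstein}]\label{ThmC}
Let $R$ be a commutative noetherian ring and $n\geq0$. Then $\GP_n$ satisfies $\FD$ if and only if $R$ satisfies $(S_n)$ and $\GP_0$ satisfies $\FD$. In that case the modules of Gorenstein flat dimension at most $n$ satisfy $\GL$.
\end{thmx}

Theorem \ref{ThmA}(3) also answers \cite[Questions 2.5 and 5.8]{DHL25}. The remaining question of that paper, on artinian rings whose finitely generated Gorenstein projective modules are free, was answered negatively by Kimura, Mifune, Otake and Takahashi \cite{KMOT26}.

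Several earlier results are close to Theorem \ref{ThmB}. Angeleri H\"ugel, \v{S}aroch and Trlifaj \cite{AST08} proved the telescope conjecture for hereditary cotorsion pairs over right noetherian rings whose right class has bounded injective dimension. There, closure of the right class under direct limits is a hypothesis, while here it is part of the conclusion. Approximations of finitely generated modules under the Auslander condition were studied by Auslander and Reiten \cite{AR94} and by Huang and Iyama \cite{HI07}. From tilting theory we borrow the reduction to countably generated modules \cite{ST09} and the passage of Mittag-Leffler conditions to pure submodules \cite{BH08}.

The tools are collected in Section \ref{S:setup}, and the general theorem is proved in Section \ref{S:auslander}. Section \ref{S:restricted} applies it to commutative rings. The criterion in Theorem \ref{ThmA}(1) is the subject of Section \ref{S:infinite}, and Section \ref{S:gor} proves Theorem \ref{ThmC}.

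\section{Setup and preliminary results}\label{S:setup}

In this section and the next, $R$ is a right noetherian ring. Modules are right modules, except in the second argument of $\Tor$. We write $\fmod R$ for the finitely generated modules, $\Dcal^{<\omega}$ for $\Dcal\cap\fmod R$, and $M^+$ for $\Hom_{\mathbb Z}(M,\mathbb Q/\mathbb Z)$. The classes $\Pcal_n$, $\Fcal_n$, $\Ical_n$ consist of the modules of projective, flat, injective dimension at most $n$, and $\Fcal_{<\infty}$, $\Ical_{<\infty}$ are the corresponding unions. A class $\Dcal$ satisfies
\begin{enumerate}
\item[$\GL$] if $\Dcal\subseteq\varinjlim\Dcal^{<\omega}$;
\item[$\FD$] if each module in $\Dcal$ is a direct summand of a $\Dcal^{<\omega}$-filtered module.
\end{enumerate}
The orthogonals $\Dcal^\perp$ and $\Dcal^\top$ refer to the vanishing of $\Ext^i_R(\Dcal,-)$ and $\Tor_i^R(\Dcal,-)$ for all $i>0$. We use freely the isomorphisms $\Ext^i_R(M,F^+)\cong\Tor_i^R(M,F)^+$ and, for $Y\in\fmod R$, $\Ext^i_R(Y,N)^+\cong\Tor_i^R(Y,N^+)$.

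\subsection{Dimensions relative to a resolving subcategory}\label{ss:relative}
A subcategory $\X$ of $\fmod R$ is \textit{resolving} if it contains $R$ and is closed under direct summands, extensions and kernels of epimorphisms. Then $\X^\perp$ is closed under direct sums and cosyzygies. For $n\geq0$ put
\begin{align*}
\Acal_n(\X)&=\{M\mid \Ext^i_R(M,N)=0\text{ for all }i>n,\ N\in\X^\perp\},\\
\Lcal_n(\X)&=\{M\mid \Tor_i^R(M,F)=0\text{ for all }i>n,\ F\in\X^\top\},\\
\X_n&=\{Y\in\fmod R\mid \Omega^nY\in\X\}.
\end{align*}
Thus $M\in\Acal_n(\X)$ if and only if $\Omega^nM\in\Acal_0(\X)$, and likewise for $\Lcal_n(\X)$. When $\X$ consists of the projectives, these classes are $\Pcal_n$ and $\Fcal_n$. We need the following known facts.
\begin{itemize}
\item The class $\Acal_0(\X)$ consists of the direct summands of $\X$-filtered modules \cite[Corollary 6.14]{GT12}.
\item One has $\Lcal_0(\X)=\varinjlim\X$ \cite[Theorem 2.3]{AT04}.
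\item A module $M$ is in $\varinjlim\X$ if and only if every map from a finitely generated module to $M$ factors through a module in $\X$ \cite[Proposition 2.1]{Len83}.
\end{itemize}
Character duality gives $\Acal_n(\X)\subseteq\Lcal_n(\X)$, and both classes meet $\fmod R$ in $\X_n$. The subcategory $\X_n$ is resolving, and $(\X_n)_1=\X_{n+1}$. The inclusions
$$\Acal_0(\X_n)\subseteq\Acal_n(\X),\qquad \Lcal_0(\X_n)\subseteq\Lcal_n(\X)$$
always hold. The first is an equality exactly when $\Acal_n(\X)$ satisfies $\FD$, and the second exactly when $\Lcal_n(\X)$ satisfies $\GL$.

\subsection{Countably generated modules}
The next lemma is a variant of a standard deconstruction argument, cf.\ \cite{ST09}. We need it for countably many subcategories at once.

\begin{lem}\label{countable}
Let $\X^0,\X^1,\dots$ be resolving subcategories, let $n\geq0$, and put $\Dcal=\bigcap_d\Acal_n(\X^d)$. Every $M\in\Dcal$ is filtered by countably generated modules from $\Dcal$.
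\end{lem}

\begin{proof}
Choose an exact complex
$$C\colon\quad 0\to G\to F_{n-1}\to\dots\to F_0\to M\to0$$
with each $F_i$ free on a fixed basis. For each $d$ we have $G\in\Acal_0(\X^d)$, so $G$ is filtered by countably generated modules from $\Acal_0(\X^d)$ by \cite[Theorem 7.13]{GT12}. The Hill Lemma \cite[Theorem 7.10]{GT12} provides a family $\Hcal_d$ of submodules of $G$ with the following properties. It contains $0$ and is closed under sums. If $G'\subseteq G''$ are members, then $G''/G'\in\Acal_0(\X^d)$. Any member $G'$ and any countable subset of $G$ lie in a member $G''$ with $G''/G'$ countably generated.

Call a subcomplex of $C$ \emph{admissible} if it is exact, its term in each $F_i$ is spanned by basis elements, and its term in $G$ lies in every $\Hcal_d$. The union of a chain of admissible subcomplexes is admissible.

Let $C'$ be admissible and $x\in M$. Consider subcomplexes $D\supseteq C'$ which contain $x$ and for which the terms of $D/C'$ are countably generated. Within this collection we can enlarge $D$ in each of the following ways, adding afterwards the images under the differential:
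\begin{enumerate}[(a)]
\item for a given $d$, enlarge the term in $G$ to a member of $\Hcal_d$;
\item enlarge the terms in the $F_i$ to submodules spanned by basis elements;
\item add elements so that all cycles of $D$ become boundaries.
\end{enumerate}
For (c), observe that the cycles of $C'$ are already boundaries, and that the cycles of $D$ modulo those of $C'$ embed in $D/C'$. They are countably generated because $R$ is right noetherian.

Perform a sequence of these operations in which each one occurs infinitely often. The union $C''$ is admissible. The quotient $C''/C'$ is an exact complex of countably generated modules, with free middle terms and with left term in every $\Acal_0(\X^d)$. So its right term is in $\Dcal$. Transfinite iteration, starting from the zero subcomplex, gives the filtration of $M$.
\end{proof}

A tower $(A_j)$ of abelian groups is \textit{Mittag-Leffler} if, for each $i$, the images of $A_j\to A_i$ are constant for large $j$.

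\begin{lem}\label{ML}
\leavevmode
\begin{enumerate}
\item If $\X$ is resolving, then each countably generated $M\in\varinjlim\X$ is the direct limit of a sequence of modules from $\X$.
\item Let $M$ be the direct limit of a sequence $M_1\to M_2\to\cdots$ in $\fmod R$, and suppose that $\Ext^{n+1}_R(M_j,N)=0$ for all $j$. Then $\Ext^{n+1}_R(M,N^{(\omega)})=0$ if and only if the tower $(\Ext^n_R(M_j,N))_j$ is Mittag-Leffler.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose inductively finitely generated submodules $H_j$ of $M$ and factorizations $H_j\to M_j\to M$ of the inclusions, with $M_j\in\X$. Take $H_{j+1}$ to contain the image of $M_j$ and the $j$-th generator of $M$. Then $M$ is the direct limit of $H_1\to M_1\to H_2\to M_2\to\cdots$.

(2) The presentation $0\to\bigoplus M_j\to\bigoplus M_j\to M\to0$ gives
$$\Ext^{n+1}_R(M,N^{(\omega)})\cong\limone\Ext^n_R(M_j,N)^{(\omega)}.$$
By Emmanouil's theorem \cite{Emm96}, a tower $(A_j)$ is Mittag-Leffler if and only if $\limone A_j^{(\omega)}=0$.
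\end{proof}

\section{Resolving subcategories and the Auslander condition}\label{S:auslander}

We first raise the dimension from zero to one. Let $E(Y)=E^0(Y)$ denote the injective envelope of $Y$.

\begin{prop}\label{onestep}
Let $\X$ be a resolving subcategory such that $E(Y)\in\varinjlim\X$ for all $Y\in\X$. Then:
\begin{enumerate}
\item $\Lcal_1(\X)=\Lcal_0(\X_1)$;
\item $\Acal_1(\X)=\Acal_0(\X_1)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $M=F/A$ be in $\Lcal_1(\X)$, with $F$ free. Then $A\in\varinjlim\X$. Let $F_0\subseteq F$ be spanned by finitely many basis elements, and put $A_0=A\cap F_0$. Every finitely generated submodule of $M$ lies in one of the form $F_0/A_0$. So it suffices to factor the inclusion $F_0/A_0\to M$ through a module in $\X_1$.

Factor the inclusion of $A_0$ as $A_0\xrightarrow{u}Y\xrightarrow{v}A$ with $Y\in\X$. Choose a finitely generated free submodule $F_1$ of $F$ containing $F_0$ and $v(Y)$. The kernel $K$ of $v$ meets $u(A_0)$ trivially, and so it embeds in $Y/u(A_0)$. The inclusion $K\subseteq E(Y)$ therefore extends to a map $Y/u(A_0)\to E(Y)$. By hypothesis, this map factors through some $Z\in\X$. We obtain a map $\varphi\colon Y\to Z$ which vanishes on $u(A_0)$ and is injective on $K$. Hence there is an exact sequence
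$$0\to Y\xrightarrow{(v,\varphi)}F_1\oplus Z\to C\to0,$$
and $C\in\X_1$ because the first two terms are in $\X$.

Since $\varphi u=0$, the map $a\mapsto(a,0)$ induces a map $F_0/A_0\to C$. Since $v(Y)\subseteq A$, the map $(a,z)\mapsto a+A$ induces a map $C\to M$. Their composite is the inclusion.

(2) Let $M\in\Acal_1(\X)$ and $N\in\X_1^\perp$. As $\X_1^\perp$ is closed under cosyzygies, we need only show that $\Ext^1_R(M,N)=0$. By Lemma \ref{countable} and Eklof's Lemma \cite[Lemma 6.2]{GT12}, we may assume that $M$ is countably generated. By (1) and Lemma \ref{ML}(1), it is the direct limit of a sequence $(M_j)$ in $\X_1$.

Put $N'=N^{++}$. We have $N^+\in\X_1^\top$, so (1) shows that
$$\Ext^1_R(C,N')\cong\Tor_1^R(C,N^+)^+=0\quad\text{for all }C\in\Lcal_1(\X).$$
This applies to $C=E(Y)/Y$ for $Y\in\X$. Thus every map $Y\to N'$ extends to $E(Y)$. Choose such an extension for each map $Y\to N'$, as $Y$ runs through a skeleton of $\X$, and take their sum $\pi\colon E\to N'$. The module $E$ is injective, as $R$ is right noetherian. Every map from a module of $\X$ to $N'$ lifts along $\pi$. In particular, $\pi$ is onto, and its kernel $G$ satisfies $\Ext^1_R(\X,G)=0$. Since $\X$ is closed under syzygies, $G\in\X^\perp$. Then also $G^{(\omega)}\in\X^\perp$, and
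$$\Ext^1_R(M,N'^{(\omega)})\cong\Ext^2_R(M,G^{(\omega)})=0.$$
By Lemma \ref{ML}(2), the tower $(\Hom_R(M_j,N'))_j$ is Mittag-Leffler.

Finally, $N$ is pure in $N'$. Factoring a given map $M_i\to N$ through $M_i\to M_j$ amounts to solving a finite system of linear equations. Such a system is solvable in $N$ if and only if it is solvable in $N'$. Hence $(\Hom_R(M_j,N))_j$ is Mittag-Leffler too, and $\Ext^1_R(M,N)=0$ by Lemma \ref{ML}(2).
\end{proof}

The Auslander condition relative to $\X$ is what allows this step to be repeated.

\begin{thm}\label{main}
Let $\X$ be a resolving subcategory and $n\geq0$. Suppose that $E^i(Y)\in\Lcal_i(\X)$ for all $Y\in\X$ and $0\leq i<n$. Then
$$\Acal_n(\X)=\Acal_0(\X_n)\quad\text{and}\quad\Lcal_n(\X)=\Lcal_0(\X_n).$$
That is, $\Acal_n(\X)$ satisfies $\FD$ and $\Lcal_n(\X)$ satisfies $\GL$.
\end{thm}

\begin{proof}
The equalities are trivial in dimension zero. Assume that they hold in dimension $m<n$.

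For an exact sequence $0\to A\to B\to C\to0$, the mapping cone of a map between injective resolutions shows that $E^i(C)$ is a direct summand of $E^i(B)\oplus E^{i+1}(A)$, cf.\ \cite{Miy00}. Let $Y\in\X_m$, and choose an exact sequence
$$0\to Y_m\to\dots\to Y_0\to Y\to0$$
with all $Y_i\in\X$. By the preceding observation, $E(Y)$ is a direct summand of $\bigoplus_{i=0}^mE^i(Y_i)$. So $E(Y)\in\Lcal_m(\X)=\varinjlim\X_m$, and Proposition \ref{onestep} applies to $\X_m$.

A module is in $\Acal_{m+1}(\X)$ if and only if its syzygy is in $\Acal_m(\X)=\Acal_0(\X_m)$. Therefore
$$\Acal_{m+1}(\X)=\Acal_1(\X_m)=\Acal_0(\X_{m+1}).$$
The same argument gives $\Lcal_{m+1}(\X)=\Lcal_0(\X_{m+1})$.
\end{proof}

\subsection{Auslander--Gorenstein rings}
A two-sided noetherian ring is \textit{Auslander--Gorenstein} if it has finite injective dimension over itself on both sides and $\fd E^i(R)\leq i$ for all $i$. The equivalence with the definition by grades is \cite[Theorem 3.7]{FGR75}. Weyl algebras and enveloping algebras of finite-dimensional Lie algebras are examples \cite{Bjo89}. Let $\GP_n$ and $\GF_n$ be the classes of modules of Gorenstein projective and Gorenstein flat dimension at most $n$.

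\begin{cor}\label{auslander}
\leavevmode
\begin{enumerate}
\item If $R$ is right noetherian and $\fd E^i(R)\leq i$ for $0\leq i<n$, then $\Pcal_n$ satisfies $\FD$ and $\Fcal_n$ satisfies $\GL$.
\item If $R$ is Auslander--Gorenstein, then $\GP_n$ satisfies $\FD$ and $\GF_n$ satisfies $\GL$ for all $n\geq0$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), take $\X=\Pcal_0^{<\omega}$ in Theorem \ref{main}.

For (2), take $\X=\GP_0^{<\omega}$, and let $d$ be the injective dimension of $R$. The subcategory $\X$ contains the $d$-th syzygies of all cyclic modules, so Baer's criterion gives $\X^\perp=\Ical_{<\infty}$. Over such a ring the Gorenstein projective modules are the left Ext-orthogonal of $\Ical_{<\infty}$, and the Gorenstein flat modules form $\varinjlim\X$ \cite[Corollary 11.5.3, Theorem 10.3.8]{EJ11}. Hence $\Acal_n(\X)=\GP_n$ and $\Lcal_n(\X)=\GF_n$.

Each $Y\in\X$ fits in an exact sequence $0\to Y\to P\to Y'\to0$ with $P$ projective and $Y'\in\X$. Thus $E^i(Y)$ is a direct summand of $E^i(P)\oplus E^{i-1}(Y')$, where $E^{-1}(Y')=0$. By induction on $i$ we get $\fd E^i(Y)\leq i$ for all $Y\in\X$, and Theorem \ref{main} applies.
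\end{proof}

\begin{rem}
The hypothesis of Theorem \ref{main} is sufficient but not necessary. Over a commutative Cohen--Macaulay ring which is not Gorenstein it fails for $\X=\Pcal_0^{<\omega}$ and large $n$, while the conclusion holds by \cite{HLG24}.
\end{rem}

\section{Restricted homological dimensions}\label{S:restricted}

From now on $R$ is commutative and noetherian, and $k(\p)$ is the residue field of $R_\p$. The next lemma is a special case of the depth formula for complexes, cf.\ \cite{FI03}.

\begin{lem}\label{torbound}
Let $(S,\m,k)$ be a local ring and $F$ an $S$-module with $\Tor_i^S(k,F)=0$ for $i\gg0$. If $Y$ is a nonzero finitely generated module with $\Tor_i^S(Y,F)=0$ for all $i>0$, then $\Tor_i^S(k,F)=0$ for all $i>\depth Y$.
\end{lem}

\begin{proof}
We may assume that there is a largest $t$ with $\Tor_t^S(k,F)\neq0$. By induction on length, $t$ is also the top degree of $\Tor^S(W,F)$ for each nonzero module $W$ of finite length. Let $K$ be the Koszul complex on $e$ generators of $\m$. The homology of $K\otimes_SY$ has finite length and top degree $e-\depth Y$. So the homology of $(K\otimes_SY)\Lotimes_SF$ has top degree $t+e-\depth Y$. This complex is quasi-isomorphic to $K\otimes_S(Y\otimes_SF)$, which vanishes above degree $e$. Hence $t\leq\depth Y$.
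\end{proof}

Following Dao and Takahashi \cite{DT15}, a resolving subcategory $\X$ is \textit{dominant} if, for each prime $\p$, some syzygy of $k(\p)$ over $R_\p$ is a direct summand of $Y_\p$ for some $Y\in\X$.

\begin{cor}\label{dominant}
If $\X$ is dominant, then $\Acal_n(\X)$ satisfies $\FD$ and $\Lcal_n(\X)$ satisfies $\GL$ for all $n\geq0$.
\end{cor}

\begin{proof}
Let $Y\in\X$ and $F\in\X^\top$, and suppose that $E(R/\p)$ is a summand of $E^i(Y)$. Then $\depth Y_\p\leq i$. By dominance, $\Tor_j^{R_\p}(k(\p),F_\p)$ vanishes for $j\gg0$, and by Lemma \ref{torbound} it vanishes for $j>i$. As $E(R/\p)$ is a directed union of $R_\p$-modules of finite length, $\Tor_j^R(E(R/\p),F)=0$ for $j>i$. Thus $E^i(Y)\in\Lcal_i(\X)$, and Theorem \ref{main} applies.
\end{proof}

The restricted dimensions $\Rpd_R$ and $\Rfd_R$ of \cite{CFF02} are determined by the classes
\begin{align*}
\RP_n&=\{M\mid\Ext^i_R(M,N)=0\text{ for all }i>n,\ N\in\Ical_{<\infty}\},\\
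\RF_n&=\{M\mid\Tor_i^R(M,F)=0\text{ for all }i>n,\ F\in\Fcal_{<\infty}\}.
\end{align*}
Character duality gives $\RP_n\subseteq\RF_n$. For $Y\in\fmod R$ put
$$\delta_\p(Y)=\depth R_\p-\depth Y_\p,$$
which is $-\infty$ if $Y_\p=0$. By \cite[Theorem 2.4 and Lemma 5.16]{CFF02} and \cite[Theorem 1.1]{AIL10}, every nonzero $Y\in\fmod R$ satisfies
\begin{equation}\label{formula}
\Rpd_RY=\Rfd_RY=\sup_\p\delta_\p(Y)<\infty.
\end{equation}
Consequently $\Ccal=\RP_0^{<\omega}$ is a resolving subcategory, and
$$\Ccal_n=\RP_n^{<\omega}=\RF_n^{<\omega}.$$
It is dominant, since it contains a syzygy of each $R/\p$.

Let $\LI$ and $\LFl$ be the classes of modules all of whose localizations at primes have finite injective, respectively flat, dimension. These dimensions are the same over $R$ and over $R_\p$ for an $R_\p$-module, and when finite they are at most $\dim R_\p$.

\begin{lem}\label{orthogonals}
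One has $\Ccal^\top=\LFl$ and $\Ccal^\perp=\LI$. Moreover, $k(\p)$ and $E(R/\p)$ belong to $\RF_h$, where $h=\depth R_\p$.
\end{lem}

\begin{proof}
For $Y\in\fmod R$, the functors $\Ext_R(Y,-)$ and $\Tor^R(Y,-)$ commute with localization. This gives $\LFl\subseteq\Ccal^\top$ and $\LI\subseteq\Ccal^\perp$.

Let $F\in\Ccal^\top$. By dominance and Lemma \ref{torbound} with $Y=R_\p$, we have
$$\Tor_i^R(k(\p),F)=0\quad\text{for all }\p\text{ and all }i>\depth R_\p.$$
This proves the last assertion. Flat dimension is detected by the residue fields \cite[Proposition 5.3.F]{AF91}, so it also gives $\fd F_\q\leq\dim R_\q$ for each prime $\q$. Thus $F\in\LFl$.

If $N\in\Ccal^\perp$, then $N_\q\in\Ccal^\perp$, and so the $R_\q$-module $(N_\q)^+$ is in $\Ccal^\top=\LFl$. It therefore has finite flat dimension, and $N_\q$ has finite injective dimension.
\end{proof}

\begin{thm}\label{restricted}
For every $n\geq0$, the following hold.
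\begin{enumerate}
\item The direct summands of $\RP_n^{<\omega}$-filtered modules form the class
$$\Acal_n(\Ccal)=\{M\mid\Ext^i_R(M,N)=0\text{ for all }i>n,\ N\in\LI\}.$$
\item One has $\RF_n=\varinjlim\Ccal_n$, so that $\RF_n$ satisfies $\GL$.
\item If $\dim R<\infty$, then $\RP_n$ satisfies $\FD$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Corollary \ref{dominant} to $\Ccal$ and use Lemma \ref{orthogonals}. This gives (1) at once. For (2), the isomorphism $\Tor_i^R(M,F)_\p\cong\Tor_i^R(M,F_\p)$ shows that $\Lcal_n(\Ccal)=\RF_n$. If $\dim R<\infty$, then $\LI=\Ical_{<\infty}$, and (3) follows from (1).
\end{proof}

\section{Rings of infinite Krull dimension}\label{S:infinite}

By Theorem \ref{restricted}(1), the class $\RP_n$ satisfies $\FD$ if and only if the inclusion $\Acal_n(\Ccal)\subseteq\RP_n$ is an equality. In this section we decide when this happens.

We use the generic behaviour of depth \cite[Proposition 6.10.6]{EGA}. Given a prime $\p$ and $Y\in\fmod R$, there is a nonempty open subset of $V(\p)$ on which
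\begin{equation}\label{generic}
\depth Y_\q=\depth Y_\p+\depth(R/\p)_\q.
\end{equation}
The second part of the next lemma is a form of an observation of Bass \cite[\S5]{Bas62}.

\begin{lem}\label{open}
Let $\p$ be a prime ideal.
\begin{enumerate}
\item For each $Y\in\fmod R$, the equality $\delta_\q(Y)=\delta_\p(Y)$ holds for all $\q$ in a nonempty open subset of $V(\p)$.
\item If $\dim R/\p=\infty$, then $\depth R_\q$ is unbounded on every nonempty open subset of $V(\p)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply \eqref{generic} to $Y$ and to $R$.

For (2), by \eqref{generic} it suffices to prove the following claim. If $D$ is a noetherian domain with $\dim D>l$ and $0\neq s\in D$, then $\depth D_\q\geq l$ for some prime $\q$ with $s\notin\q$.

The claim is trivial for $l=0$. For $l\geq1$, take a chain of primes $0\subsetneq\p_1\subsetneq\dots\subsetneq\p_{l+1}$. The prime $\p_2$ contains infinitely many primes of height one, and only finitely many of them contain $s$. Choose one, say $\rr$, which does not. Then $\dim D/\rr>l-1$. By \eqref{generic}, we have $\depth D_\q=1+\depth(D/\rr)_\q$ on a nonempty open subset of $V(\rr)$. The claim follows by induction, applied to $D/\rr$.
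\end{proof}

For each prime $\q$, fix a maximal regular sequence $\mathbf x$ in the maximal ideal of $R_\q$, and put $F(\q)=R_\q/\mathbf xR_\q$. This module has flat dimension $\depth R_\q$.

\begin{lem}\label{socle}
Let $Y\in\fmod R$ and $m\geq0$, and suppose that $\Tor_i^R(Y,F(\q))=0$ for $i>m$. Then $\delta_\q(Y)\leq m$. Equality holds if and only if $\Tor_m^R(Y,F(\q))$ has a nonzero element annihilated by $\q$.
\end{lem}

\begin{proof}
Let $K$ be the Koszul complex on $\mathbf x$, and consider
$$\RHom_{R_\q}(k(\q),Y\Lotimes_RF(\q))\cong\RHom_{R_\q}(k(\q),Y_\q)\otimes_{R_\q}K.$$
The left side has no homology above degree $m$, and its $m$-th homology is the socle of $\Tor_m^R(Y,F(\q))$. Since $\mathbf x$ annihilates $\Ext_{R_\q}(k(\q),Y_\q)$, the homology of the right side has top degree $\depth R_\q-\depth Y_\q$.
\end{proof}

The following lemma kills a Tor class at a prime of large depth by a map which modules of small flat dimension cannot detect. The module $W$ in its proof is built like the approximations of Auslander and Buchweitz \cite{AB89}, with the injective resolution as input.

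\begin{lem}\label{kill}
Let $Y\in\Ccal_n$ and $j\geq0$. Let $\q$ be a prime with $\depth R_\q>n+j$, and let $\xi\in\Tor_n^R(Y,F(\q))$ be annihilated by $\q$. Then there is a map $Y\to Y'$ with $Y'\in\Ccal_n$ such that:
\begin{enumerate}[\rm(a)]
\item $\Tor_i^R(Y,F)\to\Tor_i^R(Y',F)$ is injective for all $i\geq0$ and $F\in\Fcal_j$;
\item $\xi$ maps to zero in $\Tor_n^R(Y',F(\q))$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I$ be the complex $E^0(Y)\to\dots\to E^j(Y)$, in cohomological degrees $0,\dots,j$. Choose a quasi-isomorphism $P\to I$ from a bounded above complex of free modules, and put $W=\coker(P^{-1}\to P^0)$. Since $I$ has no cohomology in negative degrees, brutal truncation gives a triangle
$$P^{\geq1}\to I\to W\to$$
in the derived category. The composite $Y\to I\to W$ is a homomorphism of modules. For any module $F$, the complex $P^{\geq1}\otimes_RF$ lies in negative homological degrees. Therefore the map
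\begin{equation}\label{compare}
H_i(I\Lotimes_RF)\to\Tor_i^R(W,F)
\end{equation}
is injective for $i\geq0$ and bijective for $i\geq1$.

We first show that $W\in\RF_n$. If $E(R/\rr)$ occurs in $E^l(Y)$, then $\depth Y_\rr\leq l$, and so $\depth R_\rr\leq n+l$ by \eqref{formula}. Lemma \ref{orthogonals} gives $E^l(Y)\in\RF_{n+l}$. Hence
\begin{equation}\label{top}
H_i(I\Lotimes_RF)=0\quad\text{for }i>n\text{ and }F\in\Fcal_{<\infty},
\end{equation}
and $W\in\RF_n$ by \eqref{compare}.

Next we check (a) for $Y\to W$. The cone of $Y\to I$ is quasi-isomorphic to a module $Z$ placed in cohomological degree $j$. The kernel of $\Tor_i^R(Y,F)\to H_i(I\Lotimes_RF)$ is thus a quotient of $\Tor_{i+j+1}^R(Z,F)$, which vanishes for $F\in\Fcal_j$ and $i\geq0$. Now use \eqref{compare}.

For (b), note that $\depth Y_\q\geq\depth R_\q-n>j$. So $E(R/\q)$ does not occur in $I$, and $\RHom_{R_\q}(k(\q),I_\q)=0$. As $F(\q)$ has a finite free resolution over $R_\q$, also $\RHom_{R_\q}(k(\q),I\Lotimes_RF(\q))=0$. In view of \eqref{top}, the module $H_n(I\Lotimes_RF(\q))$ has zero socle. So $\xi$ maps to zero in it, and hence in $\Tor_n^R(W,F(\q))$.

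By Theorem \ref{restricted}(2), $W$ is a direct limit of modules from $\Ccal_n$. The map $Y\to W$ factors through a term $Y'$ of the direct system. Since $\Tor$ commutes with direct limits, we can choose $Y'$ so that (b) holds. Property (a) passes from $W$ to $Y'$.
\end{proof}

\begin{thm}\label{criterion}
For $n\geq0$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\RP_n$ satisfies $\FD$;
\item[(ii)] $\dim R/\p<\infty$ for every prime $\p$ with $\depth R_\p\geq n$.
\end{enumerate}
\end{thm}

\begin{proof}
$(ii)\implies(i)$: For $n=0$ the condition says that $\dim R<\infty$, and Theorem \ref{restricted}(3) applies. Assume $n\geq1$, and let $M\in\RP_n$ and $N\in\LI$. As $\LI$ is closed under cosyzygies, it suffices to show that $\Ext^{n+1}_R(M,N)=0$.

Let $\X^d$ consist of the finitely generated modules $Y$ with $\Ext_R^{>0}(Y,\Ical_d)=0$. This subcategory is resolving, and $(\X^d)^\perp=\Ical_d$ by Baer's criterion. Thus $\RP_n=\bigcap_d\Acal_n(\X^d)$. By Lemma \ref{countable} and Eklof's Lemma, we may assume that $M$ is countably generated. Since $\RP_n\subseteq\RF_n=\varinjlim\Ccal_n$, the module $M$ is the direct limit of a sequence $(M_j)$ in $\Ccal_n$. By Lemma \ref{ML}(2), it is enough to prove that $(\Ext^n_R(M_j,N))_j$ is Mittag-Leffler.

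Fix $i$, and let $V(\ida)$ be the closure of the set $T=\{\q\mid\delta_\q(M_i)=n\}$. If $\q\notin V(\ida)$, then $\delta_\rr(M_i)<n$ for all $\rr\subseteq\q$, and \eqref{formula} over $R_\q$ gives $\Ext^n_R(M_i,N)_\q=0$.

If $\p$ is a minimal prime of $\ida$, then $T\cap V(\p)$ is dense in $V(\p)$. Lemma \ref{open}(1) gives $\delta_\p(M_i)=n$, so $\depth R_\p\geq n$. By (ii), we conclude that $\dim R/\ida<\infty$. By Krull's height theorem, the heights of the primes in $V(\ida)$ are then bounded by some integer $d$.

The module $N'=\bigoplus_{\q\in V(\ida)}N_\q$ lies in $\Ical_d$, and so does $N'^{(\omega)}$. Since $M\in\RP_n$, Lemma \ref{ML}(2) provides $j_0$ such that the image of $\Ext^n_R(M_j,N')$ in $\Ext^n_R(M_i,N')$ is constant for $j\geq j_0$. This means that, for $j\geq j_0$, the image of $\Ext^n_R(M_j,N)$ in $\Ext^n_R(M_i,N)$ is constant after localization at each $\q\in V(\ida)$. At all other primes it vanishes. Hence the image itself is constant for $j\geq j_0$.

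\medskip
$(i)\implies(ii)$: Suppose that $h=\depth R_\p\geq n$ and $\dim R/\p=\infty$. We construct a module in $\RP_n$ which is not in $\Acal_n(\Ccal)$.

\emph{Step 1. There is $Y\in\Ccal_n$ with $\delta_\p(Y)=n$.} For $n=0$ take $Y=R$. Let $n\geq1$. By Lemma \ref{orthogonals} and Theorem \ref{restricted}(2), the inclusion $R/\p\to k(\p)$ factors through some $Y'\in\Ccal_h$. Then $R/\p$ embeds in $Y'$, so $\depth Y'_\p=0$. The module $Y=\Omega^{h-n}Y'$ is in $\Ccal_n$. Since $h-n<h$, the depth lemma gives $\depth Y_\p=h-n$.

\emph{Step 2. A sequence in $\Ccal_n$.} We construct maps
$$Y=M_h\to M_{h+1}\to M_{h+2}\to\cdots$$
in $\Ccal_n$, together with primes $\q_j$ and elements $\xi_j\in\Tor_n^R(Y,F(\q_j))$ for $j\geq h$, such that:
\begin{itemize}
\item $M_j\to M_{j+1}$ is injective on $\Tor_i^R(-,F)$ for all $i\geq0$ and $F\in\Fcal_j$;
\item the image of $\xi_j$ is nonzero in $\Tor_n^R(M_j,F(\q_j))$ and zero in $\Tor_n^R(M_{j+1},F(\q_j))$.
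\end{itemize}

Suppose that $M_j$ has been constructed. The map $Y\to M_j$ is injective on $\Tor_i^R(-,F)$ for all $i$ and all $F\in\Fcal_h$. In particular, it is a monomorphism. Let $C$ be its cokernel. For $F\in\Fcal_{<\infty}$, we have $\Tor_i^R(C,F)=0$ for $i>n+1$, and
\begin{equation}\label{kernel}
\Tor_{n+1}^R(C,F)\cong\ker\bigl(\Tor_n^R(Y,F)\to\Tor_n^R(M_j,F)\bigr).
\end{equation}
This kernel vanishes for $F=F(\p)\in\Fcal_h$. So $\delta_\p(C)\leq n$ by Lemma \ref{socle}. By Lemma \ref{open}, there is $\q_j\in V(\p)$ with
$$\delta_{\q_j}(Y)=n,\qquad\delta_{\q_j}(C)\leq n,\qquad\depth R_{\q_j}>n+j.$$
By Lemma \ref{socle}, there is a nonzero $\xi_j\in\Tor_n^R(Y,F(\q_j))$ annihilated by $\q_j$, while $\Tor_{n+1}^R(C,F(\q_j))$ has no such element. By \eqref{kernel}, the image of $\xi_j$ in $\Tor_n^R(M_j,F(\q_j))$ is nonzero. Lemma \ref{kill}, applied to this image, gives $M_{j+1}$.

\emph{Step 3. The module $M=\varinjlim M_j$ is in $\RP_n$.} If $N\in\Ical_d$, then $N^+\in\Fcal_d$. By character duality, $\Ext^n_R(M_{j+1},N)\to\Ext^n_R(M_j,N)$ is onto for all $j\geq\max\{d,h\}$. Lemma \ref{ML}(2) gives $\Ext^{n+1}_R(M,N)=0$. As $\Ical_d$ is closed under cosyzygies, the higher groups vanish too.

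\emph{Step 4. The module $M$ is not in $\Acal_n(\Ccal)$.} Put $N=\bigoplus_{l\geq h}F(\q_l)^+$. Each summand has finite injective dimension, so $N$ and $N^{(\omega)}$ lie in $\Ccal^\perp$. We have
$$\Ext^n_R(M_j,N)\cong\bigoplus_{l\geq h}\Tor_n^R(M_j,F(\q_l))^+.$$
The $l$-th component of its image in $\Ext^n_R(Y,N)$ consists of the characters which vanish on the kernel of $\Tor_n^R(Y,F(\q_l))\to\Tor_n^R(M_j,F(\q_l))$. Because of $\xi_l$, this kernel grows strictly between $j=l$ and $j=l+1$. So the images decrease strictly at every step, and the tower is not Mittag-Leffler. By Lemma \ref{ML}(2), $\Ext^{n+1}_R(M,N^{(\omega)})\neq0$.
\end{proof}

Every threshold allowed by Theorem \ref{criterion} occurs, already for regular rings.

\begin{ex}\label{nagata}
Let $A$ be Nagata's regular noetherian domain of infinite Krull dimension \cite[Appendix, Example 1]{Nag62}. Its maximal ideals $\m_1,\m_2,\dots$ have heights tending to infinity, and each nonzero element lies in only finitely many of them. So $\dim A/\p<\infty$ for $\p\neq0$. In $R=A[t_1,\dots,t_m]$, every prime $\p$ with $\dim R/\p=\infty$ contracts to zero in $A$, and hence has height at most $m$. The prime $(t_1,\dots,t_m)$ attains this bound. Thus $\RP_n$ satisfies $\FD$ over $R$ if and only if $n>m$.

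For $m=n=0$ the failure can be seen directly. Put $F_1=A$. Let $F_j\to F_{j+1}$ be obtained by tensoring $F_j$ with the column $A\to A^{a_j}$ formed by generators of $\m_j$, and let $M=\varinjlim F_j$. If $N\in\Ical_d$ and $c=\height\m_j>d$, then $N/\m_jN\cong\Ext^c_A(A/\m_j,N)=0$. So $\Hom_A(F_{j+1},N)\to\Hom_A(F_j,N)$ is onto for large $j$, and $M\in\RP_0$. But the image of $1\in F_1$ is a nonzero element of $\bigcap_j\m_jM$, whereas $\bigcap_j\m_j=0$. Hence $M$ is not projective, although $\RP_0^{<\omega}$ consists of projective modules.
\end{ex}

\begin{rem}\label{correction}
It is stated in \cite[Corollary 3.2]{DHL25} that $\Gpd_R=\Rpd_R$ over every Gorenstein ring. The module $M$ of Example \ref{nagata} has $\Rpd_AM=0$ and $\Gpd_AM=1$, so the statement needs finite Krull dimension. The same applies to the comparison of $\Rpd_R$ with the Cohen--Macaulay projective dimension in \cite[Lemma 4.2]{DHL25}. Over a Gorenstein ring, \cite[Lemma 3.1]{DHL25} identifies $\GP_0$ with $\Acal_0(\Ccal)$. Therefore $\Gpd_R=\Rpd_R$ holds exactly when $\dim R<\infty$, by Theorem \ref{criterion}. It holds over all Gorenstein rings if $\Rpd_R$ is defined using $\LI$ in place of $\Ical_{<\infty}$. By Theorem \ref{restricted}(1), this modified dimension satisfies $\FD$ for every $n$ over every commutative noetherian ring.
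\end{rem}

\section{Gorenstein dimensions}\label{S:gor}

Let $\Gcal=\GP_0^{<\omega}$. This subcategory is resolving, and $\Gcal_n=\GP_n^{<\omega}\subseteq\GF_n$. Thus $\GP_n$ satisfies $\FD$ if and only if $\GP_n\subseteq\Acal_0(\Gcal_n)$. Recall that $(S_n)$ means that $\depth R_\p\geq\min\{n,\height\p\}$ for all primes $\p$.

We use \cite[Theorems A and B]{HLG24} in the following form: if $R$ satisfies $(S_n)$, then $\Pcal_n$ satisfies $\FD$ and $\Fcal_n$ satisfies $\GL$. The sufficiency part below follows the proofs of \cite[Theorems 3.3 and 3.4]{DHL25}. The test module in the necessity part goes back to Bass \cite{Bas62}.

\begin{thm}\label{gorenstein}
For $n\geq0$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\GP_n$ satisfies $\FD$;
\item[(ii)] $R$ satisfies $(S_n)$ and $\GP_0$ satisfies $\FD$.
\end{enumerate}
If these conditions hold, then $\GF_n$ satisfies $\GL$.
\end{thm}

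\begin{proof}
$(i)\implies(ii)$: Let $G\in\GP_0$ and $N\in\Gcal^\perp$. The module $G$ is an $n$-th syzygy of some $G'\in\GP_0\subseteq\Acal_0(\Gcal_n)$, and an $n$-th cosyzygy $\Omega^{-n}N$ lies in $\Gcal_n^\perp$. Hence
$$\Ext^i_R(G,N)\cong\Ext^i_R(G',\Omega^{-n}N)=0\quad\text{for }i>0.$$
So $\GP_0$ satisfies $\FD$.

Suppose that $(S_n)$ fails. Choose a prime $\q$ with $g=\depth R_\q<\min\{n,\height\q\}$ and with $g$ as small as possible. By minimality, $\depth R_\rr\geq g$ for every $\rr\supseteq\q$. Thus $\q$ contains an $R$-regular sequence $\mathbf x$ of length $g$. Put $S=R/\mathbf xR$. Since $\dim S_\q\geq1$, some $f\in\q$ is not nilpotent in $S_\q$. The module
$$M=S_f=\varinjlim\bigl(S\xrightarrow{f}S\xrightarrow{f}\cdots\bigr)$$
has projective dimension at most $g+1\leq n$. So $M\in\Acal_0(\Gcal_n)$ by (i).

For $Y\in\Gcal_n$, the Auslander--Bridger formula \cite{AB69} bounds the Gorenstein dimension of $Y_\q$ by $g$. Hence a $g$-th cosyzygy of $R_\q^{(\omega)}$ lies in $\Gcal_n^\perp$, and $\Ext^{g+1}_R(M,R_\q^{(\omega)})=0$. By Lemma \ref{ML}(2), the tower given by multiplication by $f$ on $\Ext^g_R(S,R_\q)\cong S_\q$ is Mittag-Leffler. Nakayama's Lemma now shows that $f$ is nilpotent in $S_\q$, a contradiction.

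$(ii)\implies(i)$: By \cite[Lemma 2.17]{CFH06}, each $M\in\GP_n$ fits in an exact sequence $0\to M\to P\to G\to0$ with $P\in\Pcal_n$ and $G\in\GP_0$. By (ii) and \cite{HLG24}, both $P$ and $G$ are in $\Acal_0(\Gcal_n)$. This class is closed under kernels of epimorphisms, so it contains $M$.

Finally, assume (ii) and let $M\in\GF_n$. By \cite[Lemma 2.19]{CFH06}, there is an exact sequence $0\to M\to H\to G\to0$ with $H\in\Fcal_n$ and $G\in\GF_0$. By \cite[Theorems 4.4 and 4.11]{SS20}, there is an exact sequence $0\to G\to F\to G'\to0$ with $F$ flat and $G'\in\GP_0$. The class $\Lcal_0(\Gcal_n)=\varinjlim\Gcal_n$ contains $H$ and $F$ by \cite{HLG24}, and it contains $G'\in\Acal_0(\Gcal)$. Being closed under kernels of epimorphisms, it contains $G$ and then $M$.
\end{proof}

Theorem \ref{gorenstein} does not decide the case $n=0$. It does show that, over a Cohen--Macaulay ring, $\FD$ holds for all the classes $\GP_n$ or for none of them. For noncommutative rings, Corollary \ref{auslander} gives only a sufficient condition, and we do not know the answer to the following.

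\begin{quest}
Is there a condition on the minimal injective resolution of a two-sided noetherian ring which is equivalent to $\FD$ for $\Pcal_n$, and which reduces to $(S_n)$ in the commutative case?
\end{quest}

\end{document}
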